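\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Nm}{\mathbf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\orb}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The Section Conjecture for Twists of Cyclic Covers]{The Section Conjecture for Twists of Cyclic Covers of Curves of Higher Genus}
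\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any curve of genus at least two over any number field $K$, let $Z$ be a set of rational points of $X$, and let $n\ge2$. We show that if $y^n=f$ is a sufficiently general cyclic cover of $X$ whose branch locus contains $Z$, then for almost all $d$, every locally geometric section of the fundamental group of the twist $y^n=df$ comes from a rational point above $Z$. These twists therefore satisfy Stoll's conjecture on finite descent and, by the recently announced $p$-adic section conjecture, Grothendieck's section conjecture. We assume nothing about Mordell--Weil ranks or Tate--Shafarevich groups. The main tool is a criterion for a rational point to be isolated among locally geometric sections.
\end{abstract}

\maketitle

\section{Introduction}

We study the sections of the \'etale fundamental group in the twist family of a cyclic cover of curves. All curves in this paper are smooth, projective and geometrically connected of genus at least two. A rational point $P$ on a curve $C$ over a number field $K$ defines a conjugacy class $s_P$ of sections of
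$$1\to\pi_1(C_{\overline K})\to\pi_1(C)\to G_K\to1,$$
and Grothendieck's section conjecture asserts that every section arises in this way.

\begin{definition}
A section is a \textbf{Selmer section} if for every finite place $v$, its restriction to a decomposition group at $v$ comes from a point of $C(K_v)$. A property of nonzero elements $d\in\cO_K$ holds for \textbf{almost all} $d$ if only $o(H)$ ideals of norm at most $H$ have a generator for which it fails.
\end{definition}

The first examples of the section conjecture over number fields were curves with no sections at all; see \cite{HSz}. For curves with rational points, the basic result is due to Stoll \cite{Sto}. It implies that every Selmer section comes from a point when $C$ has a nonconstant map to an abelian variety with finite Mordell--Weil and Tate--Shafarevich groups. The full conjecture has recently been obtained over $\Q$ for modular curves \cite{OA} and for Fermat curves \cite{Fer}, and Luo and Watanabe have proved it for generic pointed curves, over the function fields of moduli spaces \cite{LW}. Betts and Stix showed that Selmer sections give only finitely many points at each place if $K$ contains no CM field \cite{BS}, and Betts, Kumpitsch and L\"udtke related the problem over $\Q$ to Kim's conjecture \cite{BKL}.

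Over a general number field, there is no known way to verify the finiteness required by Stoll's criterion. Our main result does not need it. If $\cL$ is a line bundle of positive degree on a curve $X$ and $f$ is a section of $\cL^n$ with reduced divisor, we write $C_f$ for the cyclic cover $y^n=f$ of $X$.

\begin{theorem}\label{main}
Let $X$ be a curve of genus $g\ge2$ over a number field $K$, let $Z\subset X(K)$, and let $n\ge2$. Let $\cL$ be a line bundle with $n\deg\cL\ge2g+2n+|Z|$. Then every $f\in H^0(X,\cL^n(-Z))$ outside a thin set has the following property. For almost all $d$, the Selmer sections of $C_{df}$ are exactly the sections attached to the $|Z|$ rational points above $Z$.
\end{theorem}

Thin sets are meant in the sense of Hilbert's irreducibility theorem. For $n=2$, the resulting description of $C_{df}(K)$ is covered by recent work on new points over quadratic fields \cite{Quad}. The point of Theorem \ref{main} is that there are no other sections.

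By Harari and Stix, every adelic point that survives all finite \'etale descent obstructions is the localization of a Selmer section \cite{HS}. We thus get Stoll's conjecture \cite[Conjecture 9.1]{Sto} for these twists.

\begin{corollary}\label{descent}
For $f$ as in Theorem \ref{main} and almost all $d$, we have $C_{df}(\mathbb A_K)_\bullet^{\text{\rm f-cov}}=C_{df}(K)$.
\end{corollary}

To pass from Selmer sections to all sections, we need the $p$-adic section conjecture. It states that for a curve over a finite extension of $\Q_p$, every section comes from a rational point, and it is Theorem 1.1 of the preprint \cite{OA}. We use it only for the following corollary.

\begin{corollary}\label{groth}
For $f$ as in Theorem \ref{main} and almost all $d$, the curve $C_{df}$ satisfies Grothendieck's section conjecture. In particular, over every number field and for every $k\ge0$, the conjecture holds for infinitely many curves with exactly $k$ rational points.
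\end{corollary}

The primes dividing $d$ force a Selmer section to agree with the section of a branch point on any given finite quotient of the geometric fundamental group. Our second theorem shows that, at suitable points, agreement on one finite quotient is already enough.

\begin{theorem}\label{isolation}
Let $Y$ be a curve over a number field $L$ and let $y_0\in Y(L)$. Let $O$ be the ring of integers of a CM field $F$, and let $\cA\to Y$ be a polarized abelian scheme with an action of $O$ on which the Rosati involution is complex conjugation. Suppose that:
\begin{enumerate}[(a)]
\item the geometric generic fibre of $\cA$ has no $O$-linear endomorphisms other than those in $O$;
\item the fibre $\cA_{y_0}$ has no $O$-linear endomorphisms defined over $L$ other than those in $O$;
\item over some finite extension $L'/L$, the fibre $\cA_{y_0}$ is $O$-isogenous to a product of two nonzero factors whose $F$-linear Frobenius polynomials are coprime at a set of primes of density one.
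\end{enumerate}
Then there is a finite quotient of $\pi_1(Y_{\overline L})$ such that every Selmer section that agrees with $s_{y_0}$ on this quotient equals $s_{y_0}$.
\end{theorem}

Galois representations attached to sections or to points surviving descent were previously used by Helm and Voloch, Stix, and Betts and Stix \cite{HV}, \cite{Sti}, \cite{BS}. We combine them with Faltings' finiteness lemma and the Serre--Tate theorem. Our abelian schemes are a variant of the Kodaira--Parshin construction. We can verify (b) and (c) only for general $f$, and we do not know whether the thin set in Theorem \ref{main} can be removed.

\subsection{Layout}
Section \ref{sections} collects what we need about sections, and Theorem \ref{isolation} is proved in Section \ref{pfiso}. In Section \ref{pryms} we construct families of Prym varieties to which it applies. Section \ref{choice} specifies the thin set, and Section \ref{twisting} contains the twisting argument and the proof of Theorem \ref{main}. One lemma requires character sum estimates, and its proof is deferred to Appendix \ref{app}.

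\section{Selmer Sections}\label{sections}

\subsection{Background}
Fix a prime $p$. If $D$ is a reduced divisor on a curve $Y$ over a number field $L$, we write $\cY=\orb YD$ for the root stack with stabilizers $\mu_p$ along $D$. We allow $D=0$. Let $\Pi$ and $\Delta$ be the arithmetic and geometric fundamental groups of $\cY$. Selmer sections of $\cY$ are defined as for curves, and we call the points of $\cY(L_w)$ that induce them their \textbf{local points}.

Selmer sections remain Selmer under morphisms, under finite extension of $L$, and under lifting along finite \'etale covers. In the last case the local points lift as well. For a curve over a number field or a $p$-adic field, distinct points have distinct sections even after $\Delta$ is abelianized, because the Kummer map of the Jacobian is injective.

\begin{definition}
A \textbf{level} is an open subgroup $N\subset\Delta$ that is normal in $\Pi$. We write $s\equiv s'\pmod N$ if the induced sections of $\Pi/N$ are conjugate under $\Delta$. We write $s_k\to s$ if for every level $N$ we have $s_k\equiv s\pmod N$ for large $k$. For $y\in(Y-D)(L)$, a \textbf{pointed cover} of $(\cY,y)$ is a geometrically connected finite \'etale cover with a rational point $y'$ above $y$.
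\end{definition}

We use the following standard facts.
\begin{enumerate}[(F1)]
\item If $s_k\to s_y$, then for large $k$ the $s_k$ lift to any given pointed cover, and the lifts can be chosen to converge to $s_{y'}$. Indeed, the fundamental group of the cover contains $N\cdot s_y(G_L)$ for some level $N$.
\item Fix a model of $\cY$ over $\cO_{L,S}$. A sequence of Selmer sections whose local points are integral outside $S$ has a convergent subsequence. Indeed, by Hermite's theorem such sections fall into finitely many classes modulo each level.
\item Given $N$, for all but finitely many $w$, two points of $Y(L_w)$ with the same reduction, not lying on the reduction of $D$, have congruent sections modulo $N$. This is Hensel's lemma.
\end{enumerate}

We will also use that Frobenius elements lie in the zero set of an analytic function on a compact $\ell$-adic Lie quotient of $G_L$ with density zero, provided that this set has empty interior and the quotient is finitely ramified. The zero set then has measure zero, so this follows from the Chebotarev density theorem.

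\subsection{Sections with Finite Support}
The next two lemmas are variants of results of Stoll, Stix and Porowski \cite{Sto}, \cite{Sti}, \cite{Po}. The second uses Tamagawa's limit argument.

\begin{lemma}\label{kummer}
Let $A/L$ be an abelian variety with adelic Tate module $T$, and let $c_1,\dots,c_t\in H^1(L,T)$ be nonzero. Then there is $\sigma\in G_L$ with $c_j(\sigma)\notin(\sigma-1)T$ for every $j$.
\end{lemma}

\begin{proof}
Replace $c_j$ by a nonzero component in $H^1(L,T_{\ell_j})$, and let $L_\infty$ be generated by all the groups $A[\ell_j^\infty]$.

Suppose that $c_j$ has infinite order, and write $\ell=\ell_j$. The image $G_\ell$ of $G_L$ in $\mathrm{Aut}(T_\ell)$ contains a nontrivial homothety \cite{Bo}, so $H^1(G_\ell,T_\ell\otimes\Q)=0$. The kernel of $\Gal(L_\infty/L)\to G_\ell$ has an open subgroup of order prime to $\ell$. Hence $c_j$ restricts to a nonzero homomorphism $G_{L_\infty}\to T_\ell$, whose kernel has measure zero.

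We can therefore choose $\tau\in G_{L_\infty}$ and $a\ge1$ with $c_j(\tau)\notin\ell_j^aT_{\ell_j}$ for every $c_j$ of infinite order. If $\sigma$ is close to $\tau$, then $(\sigma-1)T_{\ell_j}\subset\ell_j^aT_{\ell_j}$, so $\sigma$ works for these classes. Take $\sigma$ to be a Frobenius element at a good prime, so that $\sigma-1$ is injective on each $T_{\ell_j}$. A nonzero torsion class has the form $\sigma\mapsto(\sigma-1)u$ with $u\in T_\ell\otimes\Q$ and $u\notin T_\ell$. So $\sigma$ works for the torsion classes too.
\end{proof}

\begin{lemma}\label{support}
Let $s$ be a section of $\cY=\orb YD$, let $E\subset Y-D$ be a finite reduced subscheme, and let $L'/L$ be a finite extension splitting $E$. Suppose that for every $\sigma\in G_{L'}$, the element $s(\sigma)$ is $\Delta$-conjugate to $s_y(\sigma)$ for some $y\in E(L')$. Then $s=s_y$ for some $y\in E(L)$.

In particular, this holds if $s$ is a Selmer section whose local points lie in $E$ at a set of primes of $L'$ of density one.
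\end{lemma}

\begin{proof}
Let $\cY'\to\cY$ be the cover defined by an open subgroup of $\Pi$ containing $s(G_L)$. Let $E'$ be the preimage of $E$, and let $T$ be the Tate module of the Jacobian of the coarse curve of $\cY'$. Enlarge $L'$ so that it is Galois over $L$ and splits $E'$. The hypothesis then holds for $\cY'$ and $E'$.

For $y\in E'(L')$, the difference of $s$ and $s_y$ defines a class $c_y\in H^1(L',T)$. Each $\sigma$ satisfies $c_y(\sigma)\in(\sigma-1)T$ for some $y$, so $c_y=0$ for some $y$ by Lemma \ref{kummer}. This $y$ is unique, and since $s$ is defined over $L$, it lies in $E'(L)$. The nonempty finite sets $E'(L)$ have a nonempty inverse limit over all $\cY'$. An element of the limit gives a point of $E(L)$ whose section has image in $s(G_L)$, and hence equals $s$.

For the last statement, the hypothesis is a closed condition on $\sigma$, and the union of the decomposition groups at a set of primes of density one is dense.
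\end{proof}

\section{Proof of Theorem \ref{isolation}}\label{pfiso}

\begin{proof}[Proof of Theorem \ref{isolation}]
Extend $Y$ and $\cA$ to smooth proper models over some $\cO_{L,S}$. Let $s$ be a Selmer section with local points $y_w$. For each prime $\lambda$ of $O$, composing $s$ with the monodromy of $T_\lambda\cA$ gives a representation $T_\lambda(s)$ of $G_L$. Its restriction to a decomposition group at $w$ is $T_\lambda\cA_{y_w}$. Write $V_\lambda(s)=T_\lambda(s)\otimes\Q$, and let $T_\ell(s)$ and $V_\ell(s)$ be the sums over $\lambda\mid\ell$. Since $Y$ is proper, $\cA_{y_w}$ has good reduction for $w\notin S$. Thus the $V_\lambda(s)$ form a pure compatible system with Frobenius polynomials in $O[x]$.

Fix $\lambda_0$. By Faltings' lemma (\cite{Fa}; see \cite[Lemma 2.3]{LV}), there are only finitely many semisimple $\lambda_0$-adic representations of given dimension that are unramified outside a given finite set and are pure of given weight with integral Frobenius polynomials. Their characters are distinct modulo some power of $\lambda_0$. So there is a level $N$ such that $s\equiv s_{y_0}\pmod N$ implies that $V_{\lambda_0}(s)$ and $V_{\lambda_0}\cA_{y_0}$ have the same character. Since $Y(L)$ is finite, we may also assume that $N$ distinguishes the sections of the rational points.

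Suppose that $s\equiv s_{y_0}\pmod N$. By compatibility, $V_\lambda(s)$ and $V_\lambda\cA_{y_0}$ have the same character for every $\lambda$. By (b) and Faltings' semisimplicity and isogeny theorems, $V_\lambda\cA_{y_0}$ is absolutely irreducible. By the versions of these theorems modulo $\ell$, so is $\cA_{y_0}[\lambda]$ for all but finitely many $\lambda$ \cite{Za}. We therefore have $O[G_L]$-isomorphisms
$$\varphi_\ell:V_\ell(s)\to V_\ell\cA_{y_0}$$
for all $\ell$, and for all but finitely many $\ell$ we can scale them to identify the lattices.

Let $e\in\End(\cA_{y_0,L'})\otimes\Q$ be the projector onto one of the factors in (c), and put $e_\ell=\varphi_\ell^{-1}e\varphi_\ell$. There is an integer $c\ge1$ such that $ce_\ell$ preserves $T_\ell(s)$ for every $\ell$.

Now let $w\notin S$ be one of the primes of $L'$ given by (c), with residue characteristic $q$. Put $A=\cA_{y_w}$ and let $\overline A$ be its reduction. By coprimality, there is $R\in F[x]$ such that the reduction of $e$ at $w$ is $R(\mathrm{Frob}_w)$. Define
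$$u=cR(\mathrm{Frob}_w)\in\End(\overline A)\otimes\Q.$$
For $\ell\ne q$, the element $u$ acts on $T_\ell A$ as $ce_\ell$. So $u^2=cu$ and $u\ne0,c$.

By Tate's full faithfulness theorem \cite{Ta}, $ce_q$ is an endomorphism of the $q$-divisible group of $A$ over $\cO_{L'_w}$, and $\varphi_q$ is an $O$-linear quasi-isogeny from this group to that of $\cA_{y_0}$. On special fibres $\varphi_q$ commutes with Frobenius, so $ce_q$ reduces to $u$. Thus $u$ is an endomorphism of $\overline A$ whose action on the $q$-divisible group lifts. By the Serre--Tate theorem \cite{Me} and algebraization, $u$ lifts to an $O$-linear endomorphism of $A$. It is fixed by the Rosati involution, because $u/c$ is a central idempotent of $\End_O(\overline A)\otimes\Q$ and the involution is positive.

The Rosati-invariant $O$-linear endomorphisms $u\ne0,c$ of fibres of $\cA$ with $u^2=cu$ have bounded Rosati norm. They are therefore parametrized by a scheme that is finite over $Y$. By (a), its image is a finite subscheme $E\subset Y$, which does not depend on $w$. We have shown that $y_w\in E$ for a set of primes of $L'$ of density one. By Lemma \ref{support}, $s$ comes from a rational point, and this point is $y_0$ by the choice of $N$.
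\end{proof}

\section{Prym Varieties of Cyclic Covers}\label{pryms}

For the remainder of the paper, we fix $X$, $Z$, $n$ and $\cL$ as in Theorem \ref{main} and take $p$ to be a prime dividing $n$. Let $m=4$ if $p=2$, and let $m=p$ otherwise. Let $\zeta$ be a primitive $m$th root of unity, so that $\zeta^2$ has order $p$, and put $F=\Q(\zeta)$ and $O=\Z[\zeta]$. Let $J$ be the Jacobian of $X$ and let $K_0=K(J[p],\zeta)$.

\subsection{Background}
Let $D$ be a reduced divisor of degree at least $3$ on a complex curve $\Sigma$. A line bundle $\cN$ with $\cN^m\simeq\cO(D)$ defines a $\mu_m$-cover of $\Sigma$ branched along $D$. Its \textbf{Prym variety} $P(\cN)$ is the part of its Jacobian on which $\mu_m$ acts through faithful characters. This is a polarized abelian variety with an action of $O$ as in Theorem \ref{isolation}.

The eigenspace of $H_1(P(\cN),\mathbb C)$ for an embedding of $F$ is $V=H_1(\Sigma-D,W)$, where $W$ is a rank one local system with monodromy $\zeta$ at every point of $D$. The space $V$ agrees with locally finite homology, so an arc $a$ joining two points of $D$ defines a class $\delta_a\in V$ up to a scalar. The intersection form on $V$ is a nondegenerate Hermitian form. It is indefinite, since $H^0(\omega_\Sigma\otimes\cN^j)\ne0$ for $0<j<m$, so that both Hodge types occur.

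We need two local computations, for which see \cite{DM}.
\begin{enumerate}[(i)]
\item The Dehn twist about the boundary of a neighbourhood of an embedded arc $a$ acts as the unitary reflection that multiplies $\delta_a$ by $\zeta^{\pm2}$. In particular it has order $p$.
\item If two arcs meet only in one common endpoint, their classes are not orthogonal. Indeed, $\delta_a$ is represented by a segment of $a$ together with nonzero multiples of small circles about its ends, and the other arc crosses this cycle once.
\end{enumerate}

\begin{lemma}\label{irreducible}
Consider an algebraic family of such covers over a smooth connected base. Suppose that for some $x\in D$, its monodromy group on $V$ contains, up to scalars, the reflections attached to all embedded arcs starting at $x$. Then the identity component $G$ of the Zariski closure of the monodromy group acts irreducibly on $V$.
\end{lemma}

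\begin{proof}
Choose $2g(\Sigma)+1$ arcs from $x$ to a second point of $D$, and one arc from $x$ to each remaining point, such that their interiors are disjoint and their complement is a disc. Their classes span $V$. An arc of the second kind is not orthogonal to any of the others, by (ii). A subspace stable under the reflections either contains $\delta_a$ or is orthogonal to it, for each $a$. It follows that the reflections generate an irreducible group.

The invariant Hermitian form is therefore unique up to a scalar. Since it is indefinite, the monodromy group is infinite, and so $V^G=0$. The group $G$ is semisimple \cite[4.2.9]{De}, so an irreducible $G$-submodule $V_0$ has dimension at least two. Each reflection $r$ normalizes $G$ and fixes a hyperplane pointwise. Thus $rV_0\cap V_0\ne0$, which gives $rV_0=V_0$. Hence $V_0=V$.
\end{proof}

\subsection{Pryms over $X$}
Fix $z\in Z$ and a nonzero $\epsilon\in J[p]$. Let $X_j$ be the variety of $j$-tuples of distinct points of $X-Z$, and define a variety over $K_0$ by
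$$T_z=\{(b_1,\dots,b_{m-1},\cN)\in X_{m-1}\times\Pic^1(X):\cN^m\simeq\cO(z+b_1+\dots+b_{m-1})\}.$$
It is finite \'etale over $X_{m-1}$. It is geometrically connected, because $X_{m-1}\to\Pic^m(X)$ is surjective on fundamental groups. The group $\langle\epsilon\rangle$ acts freely on it by translating $\cN$. Over a dense open subset $T_z^\circ$, the Pryms $P(\cN\otimes\epsilon^j)$ form abelian schemes $P_j$ for $j\in\Z/p\Z$. Let $V_j$ be the corresponding eigenspaces, and let $G$ be the connected geometric monodromy group of $\bigoplus_jV_j$.

\begin{lemma}\label{independent}
The group $G$ acts irreducibly on each $V_j$. For $i\ne j$, it contains an element that acts trivially on $V_j$ and has no eigenvalue $1$ on $V_i$.
\end{lemma}

\begin{proof}
Moving $b_1$ along an arc, around another branch point and back gives a loop that is contractible in $X$. It therefore lifts to a loop in $T_z$, and Lemma \ref{irreducible} gives the first statement.

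Place $z,b_1,\dots,b_{m-1}$ in a small disc with boundary $\gamma$. The monodromy along $\gamma$ is $\zeta^m=1$. Since $T_z$ is connected, we may choose the base point so that the local system $W_j$ defining $V_j$ is trivial outside the disc. Then $W_i$ is nontrivial outside the disc.

Rotating the points $b_1,\dots,b_{m-1}$ once about $z$ gives a loop in $T_z$ that acts, up to $m$th roots of unity, by the Dehn twist about $\gamma$. This twist is the unipotent transvection in the class of $\gamma$. That class vanishes in $V_j$, since $\gamma$ bounds the outside of the disc. It is nonzero in $V_i$ by the Mayer--Vietoris sequence, since $W_i$ is nontrivial on both sides of $\gamma$. So $G$ contains an element that is trivial on $V_j$ and is a nontrivial unitary transvection on $V_i$.

By irreducibility, we can choose conjugates $t_1,\dots,t_k$ of this element under the monodromy group whose directions form a basis of $V_i$. A vector fixed by $t_1\cdots t_k$ is fixed by each factor, by independence of the directions. It is then orthogonal to a basis, and so is zero.
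\end{proof}

Fix a prime $\lambda$ of $O$. We call $t\in T_z^\circ(\overline K)$ \textbf{general} if $K_0(t)$ has degree $p$ over the residue field of the image of $t$ in $T_z/\langle\epsilon\rangle$, and the image of $G_{K_0(t)}$ on $\bigoplus_jV_\lambda P_{j,t}$ contains the geometric $\lambda$-adic monodromy group.

\subsection{A Family with a Split Fibre}
Let $\pi:X'\to X$ be the cyclic \'etale cover of degree $p$ over $K_0$ defined by $\epsilon$, normalized so that $z$ has rational preimages $z_1,\dots,z_p$. We will let the branch point $z_1$ move and keep all the others fixed.

\begin{proposition}\label{family}
Let $t=(b_1,\dots,b_{m-1},\cN)$ be general, let $L$ be the residue field of its image in $T_z/\langle\epsilon\rangle$, and put
$$D'=\pi^{-1}(z+b_1+\dots+b_{m-1})-z_1.$$
Then $(\orb{X'}{D'}_L,z_1)$ has a pointed cover $(Y,y_0)$ that is a curve and carries an abelian scheme satisfying the hypotheses of Theorem \ref{isolation}.
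\end{proposition}

\begin{proof}
Let $Y_1$ be the curve of pairs $(x,\cM)\in X'\times\Pic^p(X')$ with $\cM^m\simeq\cO(x+D')$. It is a geometrically connected \'etale cover of $X'$. Since $\pi^*\epsilon$ is trivial, $(z_1,\pi^*\cN)$ is an $L$-rational point of $Y_1$. A Poincar\'e bundle $\cM$ on $Y_1\times X'$ satisfies $\cM^m\simeq\cO(x+D')\otimes\mathcal E$, where $x$ now denotes the tautological section and $\mathcal E$ is pulled back from $Y_1$.

Choose a pointed cover $(Y,y_0)$ of $(\orb{X'}{D'},z_1)$ that is a curve and dominates this pointed cover $Y_1$. Curves of positive genus are $K(\pi,1)$ spaces, so restriction to the base point identifies the direct limit of $H^2(Y,\mu_m)$ over all such covers with $H^2(L,\mu_m)$. The class of $\mathcal E$ vanishes in this limit. We may therefore assume that $\mathcal E$ is an $m$th power on $Y$, and after changing $\cM$, that it is trivial.

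We obtain a $\mu_m$-cover of $Y\times X'$ branched exactly along $x+D'$. Its Prym varieties form an abelian scheme $\cA$ over the locus in $Y$ where $x\notin D'$. The map $Y\to X'$ has ramification index $p$ above $D'$, so the local monodromy at each remaining point is the $p$th power of a reflection as in (i), and is trivial. By the N\'eron--Ogg--Shafarevich criterion, $\cA$ extends to an abelian scheme over $Y$.

Generically, $\cA$ is a twist of the pullback of the analogous family over an open subset of $Y_1$. Lemma \ref{irreducible} applies to that family, which gives (a).

Over $\overline K$, the cover at $y_0$ is the pullback to $X'$ of the cover of $X$ defined by $\cN$. Hence $\cA_{y_0}$ is geometrically $O$-isogenous to $\prod_jP(\cN\otimes\epsilon^j)$. Choose a finite extension $L'$ over which this isogeny is defined and the Zariski closure of the $\lambda$-adic Galois image is connected. Since $t$ is general, this closure contains $G$. By Lemma \ref{independent}, the resultant of the characteristic polynomials on $V_i$ and $V_j$ is not identically zero on it, for $i\ne j$. This gives (c).

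The same lemma shows that over $\overline K$, the factors have no $O$-linear endomorphisms beyond $O$ and are pairwise not $O$-isogenous. So the algebra of geometric $O$-linear endomorphisms of $\cA_{y_0}$ is $F^p$. Since $t$ is general, $G_L$ permutes the bundles $\cN\otimes\epsilon^j$ transitively, and therefore permutes the $p$ factors of this algebra transitively. This gives (b).
\end{proof}

\section{The Choice of $f$ and $d$}\label{choice}

For nonzero $d\in\cO_K$, let $\mathcal P(d)$ be the set of primes $v$ with $p\nmid v(d)$. The following lemma will allow us to turn statements about most primes of $\mathcal P(d)$ into statements about all of them.

\begin{lemma}\label{sparse}
Let $L/K$ be a finite Galois extension containing $\mu_p$, and let $S$ be a finite set of places of $K$. There is $\eta>0$, depending only on $p$ and $[L:K]$, such that almost all $d$ have the following property. Suppose that $\cD\subset\mathcal P(d)$ has at most $\eta|\mathcal P(d)|$ elements, and that $\chi:G_L\to\mu_p$ is a character that is
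\begin{enumerate}[(i)]
\item unramified outside the primes above $S\cup\cD$, and
\item locally trivial above every $v\in\mathcal P(d)-(S\cup\cD)$ that splits completely in $L$.
\end{enumerate}
Then $\chi$ is trivial.
\end{lemma}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

We apply this to a field $L_1$ defined as follows. Suppose that $f$, viewed as a section of $\cL^n$, has reduced divisor $B\supset Z$. Fix $z\in Z$ and let $B'=\pi^{-1}(B)$. For distinct geometric points $y,y'$ of $B'$, choose a function $h_{y,y'}$ on $X'$ with divisor $y-y'+pE$, where $E$ is disjoint from $B'$. Let $L_1/K$ be a Galois extension containing $K_0$ over which these points and functions are defined, and in which the values of $h_{y,y'}$ on $B'-\{y,y'\}$ are $p$th powers.

We can choose $L_1$ with degree bounded in terms of $g$, $n$ and $\deg\cL$. We may therefore fix a value of $\eta$ in Lemma \ref{sparse} that works for $L_1$, independently of $f$ and $z$.

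Choose $a\ge7$ with $2/(a-1)<\eta/2$. Let $Q$ be the quotient of $\pi_1(X_{\overline K})$ by the intersection of the kernels of all its surjections onto the alternating group $A_a$. Since $g\ge2$, the group $Q$ is a nontrivial power of $A_a$. For $z\in Z$, let $\Gamma_z$ be the finite quotient through which $G_K$ acts on $Q$ by way of $s_z$. Then $Q\rtimes\Gamma_z$ is a quotient of $\pi_1(X)$. Let $\Omega_z\subset Q\rtimes\Gamma_z$ be the union of the conjugates of $\Gamma_z$.

\begin{lemma}\label{small}
The proportion of elements of $Q\rtimes\Gamma_z$ that lie in $\Omega_z$ is less than $\eta/2$.
\end{lemma}

\begin{proof}
An automorphism of $Q$ permutes the factors. On each cycle of factors, its fixed group is isomorphic to the centralizer in $A_a$ of an element of $S_a$, which has order at least $(a-1)/2$. For $\gamma\in\Gamma_z$, the set $\Omega_z\cap Q\gamma$ is the $Q$-conjugacy class of $\gamma$, so it has at most $2|Q|/(a-1)$ elements.
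\end{proof}

\begin{proposition}\label{goodf}
For all $f\in H^0(X,\cL^n(-Z))$ outside a thin set:
\begin{enumerate}[(i)]
\item $B=Z+b$ for a closed point $b$ of degree greater than one;
\item for each $z\in Z$, the map $G_{K(b)}\to\pi_1(X)\to Q\rtimes\Gamma_z$ is surjective;
\item for each $z\in Z$, there is a general point $(b_1,\dots,b_{m-1},\cN)$ of $T_z$ with all $b_i$ lying over $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U$ be the open subset of the affine space $H^0(X,\cL^n(-Z))$ where $B$ is reduced. It is nonempty by Bertini's theorem. Let $U_j\to U$ be the finite \'etale cover parametrizing $f$ together with $j$ distinct points of $B-Z$. For $j<m$, any $j$ points impose independent conditions on $f$, because $\deg\cL^n(-Z)\ge2g+m$. Thus $U_j$ is open in a vector bundle over $X_j$, and connected \'etale covers of open subsets of $X_j$ remain connected after pullback to $U_j$.

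Hilbert's irreducibility theorem for these covers of open subsets of $U$ gives (i), (ii) and the first condition in the definition of a general point. The second condition follows from Serre's extension of Hilbert's theorem: for a Galois cover whose group is a compact $\ell$-adic Lie group, the decomposition group is the whole group outside a thin set \cite[\S10.6]{Se}. We apply it to the representation $\bigoplus_jV_\lambda P_j$, induced from $U_{m-1}\times_{X_{m-1}}T_z^\circ$ down to an open subset of $U$.
\end{proof}

\begin{definition}
A sequence $(d_k)$ is \textbf{typical} if:
\begin{enumerate}[(T1)]
\item $|\mathcal P(d_k)|\to\infty$, and the Frobenius classes of the primes in $\mathcal P(d_k)$ become equidistributed in every finite Galois extension of $K$;
\item for each $L$ and $S$, the property in Lemma \ref{sparse} holds for $d_k$ when $k$ is large.
\end{enumerate}
\end{definition}

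By the Tur\'an--Kubilius inequality and the Chebotarev density theorem, equidistribution in a given extension up to a given error holds for almost all $d$. There are only countably many conditions to impose. So if some property does not hold for almost all $d$, then it fails for every term of some typical sequence.

\section{Twisting to Approximate a Branch Point}\label{twisting}

Fix $f$ as in Proposition \ref{goodf} and a typical sequence $(d_k)$.

\begin{lemma}\label{limit}
Let $\cY=\orb YD$ be defined over a finite extension $L$ of $K$, let $E\subset Y-D$ be finite, and let $S$ be a finite set of places. Let $s_k$ be Selmer sections of $\cY$ whose local points are integral outside $S$ and reduce into $E$ at all primes above $\mathcal P(d_k)-S$. Then a subsequence converges to $s_y$ for some $y\in E(L)$.
\end{lemma}

\begin{proof}
By (F2) we may assume that $s_k\to s$. Let $L'/K$ be a finite Galois extension that contains $L$ and splits $E$. Fix $\sigma\in G_{L'}$ and a level $N$. Whether $s(\sigma)$ is $\Delta$-conjugate to $s_y(\sigma)$ modulo $N$ depends only on the image of $\sigma$ in some finite quotient of $G_K$.

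By (T1), for large $k$ this image is a Frobenius element at a prime of $\mathcal P(d_k)$ lying outside any given finite set. By (F3), $s(\sigma)$ is then conjugate modulo $N$ to $s_y(\sigma)$ for some $y\in E(L')$. This holds for every $N$. Since $E$ is finite and $\Delta$ is compact, the hypothesis of Lemma \ref{support} is satisfied.
\end{proof}

\begin{proposition}\label{key}
Let $s_k$ be a Selmer section of $C_{d_kf}$ for each $k$. Then there is $z\in Z$ such that, for infinitely many $k$, the section $s_k$ comes from the rational point above $z$.
\end{proposition}

\begin{proof}
The curve $C_{d_kf}$ maps to the curve $u^p=d_kf$, where $u=y^{n/p}$, and the latter is a $\mu_p$-torsor over $\orb XB$. We also write $s_k$ for the induced sections of $\orb XB$ and of $X$. Throughout, $S$ is a sufficiently large finite set of places that does not depend on $k$.

Let $v\notin S$. If $v\notin\mathcal P(d_k)$, the torsor extends over the model of $\orb XB$ at $v$, so the local point on $\orb XB$ is integral. If $v\in\mathcal P(d_k)$, the equation $u^p=d_kf$ shows that $f$ is not a unit at the local point, which therefore reduces into $B$.

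\emph{Step 1: convergence on $X$.} By Lemma \ref{limit}, after passing to a subsequence, $s_k\to s_z$ on $X$ for some $z\in B(K)=Z$. Choose a general point of $T_z$ as in Proposition \ref{goodf}(iii), and let $L$, $D'$ and $(Y,y_0)$ be given by Proposition \ref{family}. By (F1), for large $k$ the section $s_k$ lifts over $K_0$ to a section $s_k'$ of
$$\orb{X'}{B'}=\orb XB\times_XX',$$
with $s_k'\to s_{z_1}$ on $X'$. Let $\cD_k$ be the set of $v\in\mathcal P(d_k)-S$ above which some local point of $s_k'$ reduces into $\pi^{-1}(b)\cup\{z_2,\dots,z_p\}$. This last set contains $D'$.

\emph{Step 2: $|\cD_k|\le\eta|\mathcal P(d_k)|$ for large $k$.} For large $k$, the sections $s_k$ and $s_z$ agree on the quotient $Q$. If the local point at $v$ reduces into $b$, it follows that $v$ lies below a prime of $K(b)$, of degree one over $K$, whose Frobenius class lies in $\Omega_z$. By Proposition \ref{goodf}(ii) and Lemma \ref{small}, such $v$ form a Chebotarev set of density less than $\eta/2$.

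Suppose instead that the local point at a prime $w$ of $K_0$ reduces to $z_i$ with $i\ne1$. Fix $j\ge1$, take $k$ large, and discard finitely many $w$ depending on $j$. By (F3), the values of $s_{z_1}$ and $s_{z_i}$ at $\mathrm{Frob}_w$ are conjugate under $\pi_1(X'_{\overline K})$ modulo the kernel of $\pi_1(X_{\overline K})\to J[p^j]$. As sections of $X$, however, $s_{z_1}$ and $s_{z_i}$ are conjugate by an element outside $\pi_1(X'_{\overline K})$. Hence $\mathrm{Frob}_w$ fixes an element of $J[p^j]$ with nontrivial image in $\Gal(X'/X)$. Such an element has order $p^j$.

It follows that $p^j$ divides $\det(1-\mathrm{Frob}_v)$ on the $p$-adic Tate module of $\mathrm{Res}_{K_0/K}J$. The function $\det(1-\sigma)$ is nonzero at all good Frobenius elements, so its zero set in the $p$-adic Galois image has empty interior and measure zero. The density of these $v$ therefore tends to $0$ as $j\to\infty$. Taking $j$ large and using (T1) proves the claim.

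\emph{Step 3: no prime of $\mathcal P(d_k)-S$ meets $D'$.} Let $y\ne y'$ be points of $D'$. The $p$th root of $h_{y,y'}$ defines a $\mu_p$-torsor over $\orb{X'}{B'}$. Pulling it back along $s_k'$ gives a character $\chi$ of $G_{L_1}$. Let $w$ be a prime of $L_1$ above $v\notin S$.

If $v\notin\mathcal P(d_k)$, then $\chi$ is unramified at $w$, because the local point is integral. If $v\in\mathcal P(d_k)-\cD_k$, the local point reduces to a point of $B'-D'$. There $h_{y,y'}$ is a unit and a $p$th power, so $\chi$ is locally trivial at $w$. By Step 2 and (T2), $\chi$ is trivial for large $k$.

Now suppose that $v\in\mathcal P(d_k)$ and that the local point at $w$ reduces to $y$. In the strict henselization of the model of $X'$ at this point, $h_{y,y'}$ and $f$ differ by a unit, hence by a $p$th power. Since $u^p=d_kf$, the character $\chi$ agrees on inertia at $w$ with the Kummer character of $d_k^{-1}$, which is ramified. This is a contradiction.

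\emph{Step 4: conclusion.} By Step 3, for large $k$ the image of $s_k'$ on $\orb{X'}{D'}_L$ has integral local points outside $S$, and they reduce into $B'-D'$ above $\mathcal P(d_k)-S$. By Lemma \ref{limit}, a subsequence converges to the section of a point of $B'-D'$. This point is $z_1$, by Step 1.

By (F1), these sections eventually lift to Selmer sections of $Y$ converging to $s_{y_0}$. By Theorem \ref{isolation}, the lifts are eventually equal to $s_{y_0}$. For such $k$, the section $s_k$ of $X$ agrees with $s_z$ on $G_L$, so all of its local points equal $z$. The cover $C_{d_kf}\to X$ is totally ramified at $z$. All local points of the original section are therefore the unique point above $z$, and Lemma \ref{support} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f$ as in Proposition \ref{goodf}. The points above $Z$ give distinct Selmer sections of every $C_{df}$. If the theorem failed for $f$, there would be a typical sequence $(d_k)$ such that every $C_{d_kf}$ has a further Selmer section. This contradicts Proposition \ref{key}.
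\end{proof}

\begin{proof}[Proof of Corollaries \ref{descent} and \ref{groth}]
Localization is a bijection from the sections that come from a local point at every place onto the finite descent locus \cite[Theorem 2.7]{BKL}. Corollary \ref{descent} therefore follows from Theorem \ref{main}.

By \cite{OA}, every section is a Selmer section, which gives the first statement of Corollary \ref{groth}. For the second, choose $X$ with at least $k$ rational points, take $|Z|=k$, and let $\deg\cL$ grow.
\end{proof}

\appendix

\section{Proof of Lemma \ref{sparse}}\label{app}

We use a standard bilinear estimate, together with the decomposition of ideals into product sets that appears in the work of Smith \cite{Sm}.

\begin{lemma}\label{bilinear}
Fix a number field and a constant $C$. There is $\delta>0$ with the following property. Let $2\le M\le N$, and let $\Psi$ be a set of at most $CM$ ray class characters, with moduli of norm at most $M^C$, that are induced by distinct primitive characters. If $|a_\psi|,|b_\q|\le1$, then
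$$\sum_{\psi\in\Psi}\ \sum_{\q\text{ prime},\ \Nm\q\le N}a_\psi b_\q\psi(\q)\ll M^{1-\delta}N.$$
\end{lemma}

\begin{proof}
Call the sum $\Sigma$. For an integer $t\ge1$, H\"older's inequality gives
$$|\Sigma|^t\ll M^{t-1}\sum_\psi\Big|\sum_{\Nm\mathfrak n\le N^t}b'_{\mathfrak n}\psi(\mathfrak n)\Big|,\qquad|b'_{\mathfrak n}|\le t!.$$
By the Cauchy--Schwarz inequality in $\mathfrak n$, this is
$$\ll M^{t-1}N^{t/2}\Big(\sum_{\psi,\psi'}\Big|\sum_{\Nm\mathfrak n\le N^t}\psi\overline{\psi'}(\mathfrak n)\Big|\Big)^{1/2}.$$
For $\psi\ne\psi'$, Landau's bound for character sums over ideals shows that the inner sum is $O(M^{C'}N^{t(1-c)})$, with $c,C'>0$ independent of $t$. For large fixed $t$ this is $O(N^t/M)$. Thus $|\Sigma|^t\ll M^{t-1/2}N^t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sparse}]
Let $\nu=[L:K]$. We may enlarge $S$ so that it contains the places above $p\infty$ and those ramified in $L$, and so that $\cO_{L,S}$ is principal. Choose a generator $\varpi_w$ for each prime $w$ of $\cO_{L,S}$. Fix a representative $\gamma$ of each conjugacy class of $\Gal(L/K)$, together with representatives $\sigma$ for the left cosets of $\langle\gamma\rangle$. For each $v\notin S$, fix a prime $\p_v\mid v$ whose Frobenius is the chosen representative. The primes above $v$ are then the $\sigma\p_v$.

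We consider ideals of norm at most $H$, and put $r=\log\log H$. Divide $(\exp(r^3),\infty)$ into intervals whose endpoints have ratio $1+r^{-2}$. A \emph{box} is a set of ideals $\mathfrak d_0v_1\cdots v_t$ of the following kind. The ideal $\mathfrak d_0$ is fixed and has only prime factors of norm at most $\exp(r^3)$. Each $v_i$ ranges over the primes with a given Frobenius class and with norm in a given interval, and these intervals are distinct.

All but $o(H)$ ideals of norm at most $H$ lie in a box whose members all satisfy:
\begin{itemize}
\item the norm is at most $H$, and there are at most $2r$ distinct prime factors;
\item at most $\sqrt r$ of these have norm below $2\exp(r^8)$;
\item at least $r/(2\nu)$ of the $v_i$ split completely in $L$.
\end{itemize}
Indeed, the counts of prime factors follow from the Tur\'an--Kubilius inequality. The number of ideals with two prime factors, counted with multiplicity, in one interval $I$ is $\ll H\sum_I(\sum_{\Nm v\in I}1/\Nm v)^2=o(H)$. Finally, the norm varies by a factor $1+O(1/r)$ on such a box.

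It therefore suffices to show that the property fails with probability $o(1)$, uniformly on these boxes. On a box the $v_i$ are independent. If $N_i$ is the upper end of the $i$th interval, then $v_i$ takes $\gg N_i/(r^2\log H)$ values, by the Chebotarev density theorem with its classical error term.

Enlarge $\cD$ to contain the primes dividing $\mathfrak d_0$ and those $v_i$ whose interval starts below $\exp(r^8)$. For large $H$ it has at most $3\eta r$ elements. By Kummer theory, $\chi$ is the power residue character of
$$\alpha=u\prod_{v\in\cD-S}\alpha_v,\qquad\alpha_v=\prod_\sigma\varpi_{\sigma\p_v}^{\,e_{v,\sigma}},$$
where $u$ is an $S$-unit modulo $p$th powers and $0\le e_{v,\sigma}<p$. Call the choice of $u$, the positions of the primes of $\cD$, and the exponents a \emph{pattern}.

Let $\mathcal J$ be the set of indices $j$ such that $v_j$ splits completely and is not in $\cD$. If $\eta$ is small in terms of $p$ and $\nu$, then $|\mathcal J|\ge r/(4\nu)$ and there are $O((3/2)^{r/(8\nu)})$ patterns. So it is enough to prove that for a fixed nontrivial pattern, condition (ii) holds with probability at most
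\begin{equation}\label{bound}
(2/3)^{|\mathcal J|}+O(e^{-r^2}).
\end{equation}

Suppose first that the exponents vanish at all the $v_i$. Then $\chi$ is a fixed nontrivial character whose conductor has norm $\exp(O(r^4))$. The intervals indexed by $\mathcal J$ start above $\exp(r^8)$. By the prime ideal theorem for Hecke characters \cite[Theorems 5.13 and 5.35]{IK}, the average of a nontrivial power of $\chi$ over the primes of $L$ with norm in such an interval has real part at most $o(1)$. Here an exceptional zero does no harm, since its contribution is negative. Thus $\chi$ is trivial on a proportion at most $1/p+o(1)$ of these primes. For each $j\in\mathcal J$, it is therefore trivial at all primes above $v_j$ with probability at most $2/3$, and \eqref{bound} follows by independence.

Now suppose that some exponent at $v_i$ is nonzero. The probability is at most
$$p^{-|\mathcal J|}\sum_{(t_j)\in(\Z/p\Z)^{\mathcal J}}\mathbb E\prod_{j\in\mathcal J}\Big(\frac{\alpha}{\p_{v_j}}\Big)^{t_j}.$$
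The zero term contributes $p^{-|\mathcal J|}$. In any other term, choose $j$ with $t_j\ne0$, and fix all the primes except $v_i$ and $v_j$. What remains is an average of
$$a(v_i)\,b(v_j)\Big(\frac{\alpha_{v_i}}{\p_{v_j}}\Big)^{t_j},\qquad|a|,|b|\le1.$$

If $N_i<N_j$, we apply Lemma \ref{bilinear} over $L$ to the characters $(\alpha_{v_i}/\cdot)^{t_j}$. They are distinct, because outside $S$ each is ramified above $v_i$ and nowhere else.

If $N_j<N_i$, we first divide into boundedly many cases according to the classes of $\alpha_{v_i}$ and $\varpi=\varpi_{\p_{v_j}}$ modulo local $p$th powers above $S$. By the power reciprocity law, in each case the symbol is a constant multiple of $(\varpi/\alpha_{v_i})$. Let $\gamma$ be the Frobenius at $\p_{v_i}$, and let $\q$ be the prime of $L^\gamma$ below $\p_{v_i}$. Then $\Nm\q=\Nm v_i$, and the symbol is the value at $\q$ of the ray class character
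$$\mathfrak a\mapsto\prod_\sigma\Big(\frac{\varpi}{\sigma(\mathfrak a\cO_L)}\Big)^{e_{v_i,\sigma}}$$
of $L^\gamma$. This character is unramified outside $S$ and $v_j$. Since $v_j$ splits completely, the primes $\sigma^{-1}\p_{v_j}$ lie over distinct primes of $L^\gamma$. The character is ramified at the one corresponding to any nonzero exponent. These characters are therefore distinct as $v_j$ varies, and Lemma \ref{bilinear} applies over $L^\gamma$.

In both cases the average is $\ll\exp(-\delta r^3)r^4(\log H)^2\ll e^{-r^2}$. This proves \eqref{bound}.
\end{proof}

\end{document}
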